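\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Complete ideals with linearly ordered base points]
{Special $*$-simple complete ideals \\ and linearly ordered base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
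Heinzer, Kim and Toeniskoetter proved that a finitely supported $*$-simple complete monomial ideal is special if its base points are linearly ordered. We replace the monomial hypothesis by an optimal numerical one. A chain of infinitely near points with a common residue field has a diagram that records its linear proximities. In any regular local ring of dimension at least three, we determine exactly which diagrams force every $*$-simple complete ideal with base points in the chain to be special. The answer is an explicit system of inequalities, which the diagrams of monomial chains satisfy. We also give a necessary and sufficient condition for an individual chain, and a sharp sufficient condition that involves only proximate points. It shows that the conclusion holds whenever no base point has more than three base points proximate to it. Finally, we construct two chains in dimension three with the same proximities and the same linear proximities, such that the conclusion holds for one and fails for the other.
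\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a regular local ring with residue field $k$ and dimension $d\ge 2$. For $d=2$, Zariski showed that complete ideals factor uniquely into simple complete ideals \cite[Appendix~5]{ZS}. In higher dimension, Lipman \cite{L} factors each finitely supported complete ideal uniquely into special $*$-simple ideals, at the cost of allowing negative exponents. Heinzer and Kim \cite[Question~3.2]{HK} ask whether the exponents are nonnegative when the base points are linearly ordered, and whether a $*$-simple ideal with such base points must be special. Heinzer, Kim and Toeniskoetter \cite[Theorem~5.4 and Corollary~5.5]{HKT} prove both statements for monomial ideals in an equicharacteristic ring.

Over an algebraically closed field, the same problem has been studied in terms of clusters and characteristic cones by Campillo, Gonzalez-Sprinberg and Lejeune-Jalabert \cite{CGL} and by Campillo and Gonzalez-Sprinberg \cite{CG}; see the survey \cite[Section~2]{CGM}. That work settles the toric case by means of linear proximity. It also shows that the characteristic cone of a non-toric chain need not be regular, so some hypothesis is needed. Our aim is to find the right one.

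Consider a chain $R=R_0\subset\cdots\subset R_n$ of local quadratic transforms, all with residue field $k$. This restriction is in force throughout the paper. It is automatic for the base points of a finitely supported ideal if $k$ is algebraically closed or the ideal is monomial. We call the chain {\bf factorial} if every $*$-simple complete $\m$-primary ideal with base points in the chain is special.

For $i<n$, let $\sigma(i)$ be the largest index such that $R_{i+1},\ldots,R_{\sigma(i)}$ lie on one line in the exceptional divisor of the blowup of $R_i$. The function $\sigma$ is the {\bf diagram} of the chain. The inequality $\sigma(i)\ge i+2$ means that there is a change of direction from $R_i$ to $R_{i+2}$ in the sense of \cite{HKT}. Set $e_{jj}=1$, set $e_{ij}=0$ for $i>j$, and define
\begin{equation}\label{et}
e_{ij}~=~\sum_{l=i+1}^{\sigma(i)}e_{lj},\qquad t_{ij}~=~\sum_{l=i+1}^{j}e_{lj}\qquad (i<j).
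\end{equation}

Our main result is Theorem~\ref{main}. It states that for $d\ge3$, all chains over $R$ with diagram $\sigma$ are factorial if and only if
$$
t_{ij}~\le~3e_{ij}-2\qquad\text{whenever } \sigma(i)\ge i+2 \text{ and } j>i.
$$
The ring $R$ need not contain a field. Monomial chains satisfy the stronger bound $t_{ij}\le 2e_{ij}-1$ for these pairs, so the theorem of \cite{HKT} is a special case.

In Theorem~\ref{local} we prove that this stronger bound suffices even when it is imposed only on the pairs with $R_j$ proximate to $R_i$. Example~\ref{moduli} shows that $2e_{ij}-1$ cannot be replaced by $2e_{ij}$ there. The same example shows that proximity and linear proximity together do not determine whether an individual chain is factorial, even for $d=3$. For an individual chain we prove in Theorem~\ref{criterion} that factoriality is equivalent to the $e_{ij}$ being the point bases of the special ideals. Corollary~\ref{trees} extends this to base points that are not linearly ordered.

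We use the terminology of \cite{L} and \cite{HKT}. An ideal is {\bf complete} if it is integrally closed. The {\bf $*$-product} $I*J$ is the integral closure of $IJ$. A proper complete ideal is {\bf $*$-simple} if it is not the $*$-product of two proper ideals.

\section{Preliminaries}

Let $I$ be an ideal of finite colength in $R$. For a point $T$ infinitely near to $R$, the {\bf transform} $I^T$ is obtained by dividing $IT$ by the greatest common divisor of its elements. The {\bf point basis} $\B(I)$ is the family of orders of the ideals $I^T$. The {\bf base points} are the $T$ with $I^T\ne T$, and $I$ is {\bf finitely supported} if they are finite in number.

\begin{fact}\label{lipman}
We need the following results from \cite[(1.9), (1.10), (2.1), (2.2), (2.5)]{L}.
\begin{enumerate}
\item We have $\B(I*J)=\B(IJ)=\B(I)+\B(J)$, and a complete ideal of finite colength is determined by its point basis.
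\item To each $d$-dimensional point $T$ infinitely near to $R$ is attached a {\bf special} $*$-simple complete ideal $P_{RT}$. Its base points are the members $A$ of the quadratic sequence from $R$ to $T$. The integral closure of its transform in $A$ is $P_{AT}$, and $P_{TT}$ is the maximal ideal of $T$.
\item The point basis of a finitely supported ideal is uniquely an integer combination of the $\B(P_{RT})$. The coefficients are the {\bf exponents} of the ideal.
\end{enumerate}
\end{fact}

\begin{setting}\label{chain}
A {\bf chain} is a sequence $R=R_0\subset\cdots\subset R_n$ of local quadratic transforms with residue field $k$. Let $\m_i$ be the maximal ideal of $R_i$, and write $P_j=P_{RR_j}$. Put $X_0=\Spec R$. Let $p_i\in X_i$ be the closed point with local ring $R_i$, let $X_{i+1}$ be the blowup of $p_i$, and put $X=X_{n+1}$.

The exceptional divisor over $p_i$ is $E_i\cong\mathbb P^{d-1}_k$. We give a subscheme and its strict transforms the same name. Thus $p_j$ is {\bf proximate} to $p_i$ if $p_j\in E_i$. Let $E_i^*$ be the total transform of $E_i$ on $X$. Then $E_i=E_i^*-\sum E_j^*$ on $X$, where the sum is over the $p_j$ proximate to $p_i$. For $\nu=(\nu_0,\ldots,\nu_n)\in\Z^{n+1}$, set
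$$
D(\nu)=\sum\nu_iE_i^*,\qquad I(\nu)=H^0\big(X,\OO_X(-D(\nu))\big)\subseteq R.
$$
Following \cite{CGL}, we call $\nu$ {\bf idealistic} if $\OO_X(-D(\nu))$ is generated by its global sections. For a curve $C$ in the closed fiber of $X$, let $\nu\cdot C$ be the degree of $\OO_X(-D(\nu))$ on $C$.
\end{setting}

\begin{remark}\label{basic}
We collect some standard properties; compare \cite[Section~2.2]{CGM}.
\begin{enumerate}
\item An ideal $J$ of finite colength has all its base points in the chain, with point basis $\nu$, if and only if $J\OO_X=\OO_X(-D(\nu))$. Its integral closure is then $I(\nu)$. So the idealistic vectors are the point bases of such ideals. They satisfy $\nu\cdot C\ge0$ for all $C$.
\item Let $\m R_1=xR_1$ with $x\in\m$, let $\nu_0\ge 0$, and let $K=I(\nu_1,\ldots,\nu_n)\subseteq R_1$. Then $I(\nu)=\m^{\nu_0}\cap x^{\nu_0}K$. If $(\nu_1,\ldots,\nu_n)$ is idealistic, then so is $\nu$ for large $\nu_0$, because $-E_0$ is ample on $X_1$.
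\item Let $\Gamma=\Spec R/\p$ be a regular curve that contains exactly the points $p_0,\ldots,p_c$ of the chain. Then $\p\OO_X$ is the product of $\OO_X(-E_0^*-\cdots-E_c^*)$ and the ideal of the strict transform of $\Gamma$. If $\nu$ is idealistic, then $I(\nu)$ has order $\nu_0+\cdots+\nu_c$ on $\Gamma$.
\end{enumerate}
\end{remark}

\begin{remark}\label{equiv}
A chain is factorial if and only if no ideal of finite colength with base points in the chain has a negative exponent. Indeed, by Fact~\ref{lipman} and induction on the order, every such complete ideal is a $*$-product of $*$-simple ideals with base points in the chain. Conversely, a $*$-simple ideal with nonnegative exponents is special. By Zariski's theorem, all chains of dimension two are factorial.
\end{remark}

\section{Point basis and linear proximity}

\begin{definition}\label{lines}
In Setting~\ref{chain}, choose lines $\ell_i\subseteq E_i$ as follows. If $i\le n-2$ and $p_{i+2}$ is proximate to $p_i$, then $p_{i+2}$ is a tangent direction to $E_i$ at $p_{i+1}$, and $\ell_i$ is the line through $p_{i+1}$ in that direction. For any other $i<n$, let $\ell_i$ be any line through $p_{i+1}$. Let $\ell_n$ be any line in $E_n$.

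The points of the chain on $\ell_i$ are $p_{i+1},\ldots,p_{\sigma(i)}$, where we put $\sigma(n)=n$. They are the points {\bf linearly proximate} to $p_i$.
\end{definition}

A regular curve through $p_b$ meets $E_b$ transversally. So if it also contains $p_{b+2}$, then $p_{b+2}\notin E_b$. Therefore
\begin{equation}\label{axiom}
a<b\ \text{ and }\ \sigma(a)\ge b+2\quad\Longrightarrow\quad\sigma(b)=b+1.
\end{equation}
By a {\bf diagram} we mean any map $\sigma$ of $\{0,\ldots,n\}$ to itself that satisfies (\ref{axiom}), with $\sigma(n)=n$ and $\sigma(i)>i$ for $i<n$. By (\ref{axiom}), for each $j$ there is at most one $a\le j-2$ with $\sigma(a)\ge j$. The subchain $R_b\subset\cdots\subset R_c$ has the truncated diagram $i\mapsto\min(\sigma(i),c)$. Truncation does not change $e_{ij}$ or $t_{ij}$ for $b\le i<j\le c$.

\begin{remark}\label{restrict}
Let $S\subseteq\Spec R$ be a regular closed subscheme of dimension at least two that contains $p_0,\ldots,p_c$. These points form a chain over $S$. The subschemes $S$ and $E_i$ meet transversally in the $i$-th exceptional divisor of $S$, which is a linear subspace of $E_i$. After further blowups their strict transforms still meet transversally, in the strict transform of that divisor. Hence $p_0,\ldots,p_c$ have the same proximities and the same diagram over $S$ as over $R$. If $\dim S=2$, the lines $\ell_i$ of this subchain may be taken to be the exceptional curves of $S$.
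\end{remark}

\begin{remark}\label{realize}
Let $\sigma$ be a diagram, and let $\ell_0$ be a regular curve through a closed point $p_1$ of a regular surface. Write $\ell_j$ for the exceptional curve over $p_j$, and choose $p_2,\ldots,p_n$ by the following rule. If $\sigma(a)\ge j$ for some $a\le j-2$, take $p_j=\ell_a\cap\ell_{j-1}$. Otherwise take a rational point of $\ell_{j-1}$ that lies on no other $\ell_a$. Such a point exists, since at most two points are excluded.

Then $\ell_i$ contains exactly $p_{i+1},\ldots,p_{\sigma(i)}$. Taking $\ell_0=E_0$, we see that every diagram occurs over every two-dimensional regular local ring. By Remark~\ref{restrict}, it also occurs over $R$.
\end{remark}

For $\nu\in\Z^{n+1}$, put
$$
\eps_i(\nu)~=~\nu\cdot\ell_i~=~\nu_i-\sum_{l=i+1}^{\sigma(i)}\nu_l .
$$
We call $\nu$ {\bf admissible} if all $\eps_i(\nu)\ge0$. Idealistic vectors are admissible. The vectors $e_j=(e_{0j},\ldots,e_{nj})$ of (\ref{et}) form the basis dual to the $\eps_i$, so the admissible vectors are the sums of $e_j$'s. Let $\delta_j$ be the $j$-th unit vector. Applying the $\eps_i$ to $\delta_j$ gives, for $j\ge1$,
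\begin{equation}\label{recur}
e_j=\begin{cases}
e_{j-1}+e_a+\delta_j&\text{if $\sigma(a)\ge j$ for some $a\le j-2$,}\\
e_{j-1}+\delta_j&\text{otherwise.}
\end{cases}
\end{equation}

The next proof uses the duality between curves and complete ideals, as in the study of characteristic cones in \cite{CG} and \cite{CGM}.

\begin{theorem}\label{criterion}
For a chain as in Setting~\ref{chain}, the following conditions are equivalent.
\begin{enumerate}
\item The chain is factorial.
\item $\B(P_j)=e_j$ for $0\le j\le n$.
\item The vectors $e_0,\ldots,e_n$ are idealistic.
\end{enumerate}
When they hold, every admissible $\nu$ is idealistic, the exponent of $P_j$ in $I(\nu)$ is $\eps_j(\nu)$, and every subchain $R_b\subset\cdots\subset R_c$ is factorial.
\end{theorem}

\begin{proof}
Item 2 clearly implies item 3. It implies item 1 because point bases are admissible. Assume item 3. The vector $\B(P_j)$ is a sum of $e_l$'s, and there is only one summand because $P_j$ is $*$-simple. Comparing the last nonzero entries gives item 2.

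We prove that item 1 implies item 2 by induction on $n$. The case $n=0$ is trivial. By Remark~\ref{basic}(2), an idealistic vector of $R_1\subset\cdots\subset R_n$ extends to an idealistic vector of the whole chain, and the latter is a sum of $\B(P_j)$'s. Hence $R_1\subset\cdots\subset R_n$ is factorial. By induction, $\B(P_j)$ and $e_j$ agree except possibly in the entry of index $0$. It remains to show that $\eps_0(\B(P_j))=0$ for $j\ge1$.

Let $\omega=\sum_{j\ge1}\B(P_j)$. Suppose that $\omega\cdot C>0$ for every curve $C$ in the closed fiber. Then the globally generated sheaf $\OO_X(-D(\omega))$ defines a finite morphism, so it is ample. Thus $N\omega-e_0$ is idealistic for large $N$. Its exponent at $\m$ is $-1$, a contradiction.

So some integral curve $C$ has $\B(P_j)\cdot C=0$ for all $j\ge1$. The $\B(P_j)$ with $j\ge0$ span $\Z^{n+1}$, and some $-D(\nu)$ is ample. Hence $e_0\cdot C>0$, and $C$ is the strict transform of a curve in $E_0=\mathbb P^{d-1}$.

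We have $\B(P_1)=(1,1,0,\ldots,0)$. The equation $\B(P_1)\cdot C=0$ therefore says that projection from $p_1$ maps $C$ to a closed point, so $C$ is the cone over that point with vertex $p_1$. If $n\ge2$ and $p_2\in C$, then $C=\ell_0$ and we are done. Otherwise $\nu\cdot C=(e_0\cdot C)(\nu_0-\nu_1)$ for all $\nu$. For $\nu=\B(P_j)$ with $j\ge1$ this gives $0\le\eps_0(\nu)\le\nu_0-\nu_1=0$.

The last sentence of the theorem follows from item 2 and Fact~\ref{lipman}.
\end{proof}

The following corollary reduces arbitrary sets of base points to chains. For toric constellations, compare \cite[Section~2]{CGM}.

\begin{corollary}\label{trees}
Let $\mathcal T$ be a finite union of chains over $R$. All finitely supported ideals with base points in $\mathcal T$ have nonnegative exponents if and only if both of the following hold.
\begin{enumerate}
\item Every chain in $\mathcal T$ is factorial.
\item For each $\alpha\in\mathcal T$, a single line $\ell_\alpha$ in the exceptional divisor of $\alpha$ serves in Definition~\ref{lines} for all chains in $\mathcal T$ through $\alpha$.
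\end{enumerate}
\end{corollary}

\begin{proof}
We work on the blowup of all the points of $\mathcal T$. If items 1 and 2 hold, then the $\ell_\alpha$ are dual to the point bases of the special ideals, by Theorem~\ref{criterion}. So the exponents of $I$ are the numbers $\B(I)\cdot\ell_\alpha\ge0$.

Conversely, assume that all exponents are nonnegative. Item 1 is clear. As in the preceding proof, the hypothesis passes to the part of $\mathcal T$ above any point, so it suffices to prove item 2 for $\alpha=R$. The same proof gives a curve $C\subseteq E_0$ with $\B(P_{R\beta})\cdot C=0$ for all $\beta\ne R$. It is a cone with vertex at each point of $\mathcal T$ in the first neighborhood.

Let $\gamma\in\mathcal T$ be in the second neighborhood and proximate to $R$. Then $P_{R\gamma}$ has point basis $(2,1,1)$, which forces $\gamma\in C$. If such a $\gamma$ exists, or if the first neighborhood contains two points of $\mathcal T$, then $C$ is a line and we take $\ell_R=C$. In the remaining case the choice in Definition~\ref{lines} is restricted only by passing through at most one point.
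\end{proof}

\section{Reduction of degrees modulo a complete ideal}

To construct an ideal of order $r$ in $R$ with a given transform in $R_1$, we need to represent elements of $R_1$ by polynomials of small degree modulo that transform. We obtain the degree bounds from a two-dimensional chain with the same diagram.

\begin{setting}\label{tail}
Fix a diagram $\sigma$ on $\{0,\ldots,n\}$ with $n\ge1$, and put $s=\sigma(0)$. We consider vectors $\nu=(\nu_1,\ldots,\nu_n)$, and call them admissible if $\eps_j(\nu)\ge0$ for $1\le j\le n$. Define
$$
r(\nu)=\nu_1+\cdots+\nu_s,\qquad w_j(\nu)=\sum_{l=1}^n e_{lj}\nu_l\quad(1\le j\le n),\qquad \eta=\delta_1+\cdots+\delta_s .
$$
Then $w_j(\eta)=e_{0j}$. By (\ref{axiom}) we have $e_{ls}=1$ for $1\le l\le s$. Hence $w_s(\nu)=r(\nu)$ and $t_{0s}=e_{0s}$.
\end{setting}

\begin{lemma}\label{compare}
Let $T_1\subset\cdots\subset T_n$ be a chain whose diagram is the restriction of $\sigma$ to $\{1,\ldots,n\}$. There are divisors $\Theta_j\ge E_j$ such that $D(\nu)=\sum_jw_j(\nu)\Theta_j$ for all $\nu\in\Z^n$. If $\dim T_1=2$, then $\Theta_j=E_j$.
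\end{lemma}

\begin{proof}
Take $\Theta_i=E_i^*-\sum_{l=i+1}^{\sigma(i)}E_l^*$. The value of $w_j$ on the coefficient vector of $\Theta_i$ is $\eps_i(e_j)$, which gives the formula. Linearly proximate points are proximate, and the converse holds in dimension two.
\end{proof}

The inequality $\sum_{l\ge1}e_{lj}^2\le e_{0j}^2$ in the next proof is the condition by which Galindo and Monserrat \cite{GM} characterize the plane valuations that are non-positive at infinity.

\begin{lemma}\label{index}
In Setting~\ref{tail}, suppose that $t_{0j}\le3e_{0j}-2$ for $1\le j\le n$. Then $w_j(\nu)\le r(\nu)e_{0j}$ for every admissible $\nu$ and every $j\ge1$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\Z^{n+1}$, define
$$
\langle\alpha,\beta\rangle=\alpha_0\beta_0-\sum_{l\ge1}\alpha_l\beta_l,\qquad
\kappa(\alpha)=3\alpha_0-\sum_{l\ge1}\alpha_l,\qquad
g(\alpha)=\langle\alpha,\alpha\rangle-\kappa(\alpha)+2 .
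$$
By hypothesis $\kappa(e_j)\ge2$ for all $j\ge0$. We show by induction that $g(e_j)\ge0$, and hence that $\langle e_j,e_j\rangle\ge0$.

We have $g(e_0)=0$. Adding $\delta_j$ to a vector whose $j$-th entry is zero does not change $g$. By (\ref{recur}), $g(e_j)$ is therefore equal either to $g(e_{j-1})$ or to
$$
g(e_{j-1}+e_a)=g(e_{j-1})+g(e_a)+2\langle e_{j-1},e_a\rangle-2 .
$$
The vectors $e_{j-1}$ and $e_a$ are not proportional. They have nonnegative squares and positive entries of index $0$. The Cauchy--Schwarz inequality gives $\langle e_{j-1},e_a\rangle>0$, and so $g(e_j)\ge0$.

By Cauchy--Schwarz again, $\langle e_i,e_j\rangle\ge0$ for all $i,j$. If $\nu$ is admissible, then $(r(\nu),\nu_1,\ldots,\nu_n)$ is a sum of $e_i$'s. Its pairing with $e_j$ is $r(\nu)e_{0j}-w_j(\nu)$.
\end{proof}

The next proof is the usual lifting argument for multiplier ideals; compare \cite[Section~9.5]{La}. The statement concerns only the diagram, so we may prove it over $\mathbb C$ and then use it for arbitrary rings.

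\begin{lemma}\label{adjoint}
In Setting~\ref{tail}, let $\nu$ be admissible, let $r=r(\nu)$, and let $b$ be an integer with $1\le b\le r$. There is an admissible $\nu'$ such that $r(\nu')=b-1$ and
$$
w_j(\nu')~\ge~\frac br\,w_j(\nu)+e_{0j}-t_{0j}-1\qquad(1\le j\le n).
$$
\end{lemma}

\begin{proof}
By Remark~\ref{realize}, there is a chain $S_0\subset\cdots\subset S_n$ with diagram $\sigma$ over the local ring of the origin in $\mathbb C^2$. Let $Y\to\Spec S_1$ be the blowup of its points of index $1,\ldots,n$, and let $L\subset Y$ be the strict transform of $E_0$. Then $L$ is the spectrum of a DVR, and its closed point lies on $E_s$. Lemma~\ref{compare} gives
$$
D(\nu)=\sum w_j(\nu)E_j,\qquad K_{Y/S_1}=\sum t_{0j}E_j,\qquad L\sim-D(\eta)=-\sum e_{0j}E_j .
$$

Choose a positive rational $\theta<b/r$ so close to $b/r$ that $\lfloor\theta w_j(\nu)\rfloor\ge\frac brw_j(\nu)-1$ for all $j$. Then $\lfloor\theta r\rfloor=b-1$. By Zariski's theorem and Theorem~\ref{criterion}, $\nu$ is idealistic. So $Y$ is a log resolution of $I(\nu)$, with $I(\nu)\OO_Y=\OO_Y(-D(\nu))$. The local vanishing theorem \cite[Section~9.4]{La} states that in this situation
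$$
H^1\big(Y,\OO_Y(K_{Y/S_1}-\lfloor\theta D(\nu)\rfloor)\big)=0 .
$$

Put $M=K_{Y/S_1}-\lfloor\theta D(\nu)\rfloor-D(\eta)$. Then $H^1(Y,\OO_Y(M-L))=0$, so a generator of $\OO_Y(M)|_L$ lifts to a global section $f\in S_1$ of $\OO_Y(M)$. The order of $f$ along $E_j$ is at least
$$
\lfloor\theta w_j(\nu)\rfloor+e_{0j}-t_{0j}.
$$
Equality holds for $j=s$, where the value is $b-1$.

Let $\nu'_l$ be the multiplicity of the strict transform of $f$ in $S_l$. Then $\nu'$ is admissible, since $\eps_j(\nu')$ is the intersection number of that strict transform with $E_j$. The order of $f$ along $E_j$ is $w_j(\nu')$, and $w_s(\nu')=r(\nu')$. This proves the lemma.
\end{proof}

Write $I^+(\nu)$ for the ideal of global sections of $\OO(-D(\nu)-\sum_jE_j)$. Regarded as sections of $\OO(-D(\nu))$, its elements vanish at every point of the closed fiber.

\begin{proposition}\label{span}
In Setting~\ref{tail}, let $T=T_1\subset\cdots\subset T_n$ be a factorial chain whose diagram is the restriction of $\sigma$. Let $y,z_1,\ldots,z_h$ be a regular system of parameters of $T$. Suppose that the curve defined by $\p=(z_1,\ldots,z_h)$ contains exactly the first $s$ points of the chain. Let $\Lambda\subseteq T$ be a subring that maps onto the residue field, and let $V_N$ be the $\Lambda$-span of the monomials of degree at most $N$ in the parameters.

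Let $\nu$ be admissible and let $r=r(\nu)$.
\begin{enumerate}
\item If $t_{0j}\le2e_{0j}-1$ for all $j\ge1$, then $T=I(\nu)+V_{r-1}$.
\item If $t_{0j}\le3e_{0j}-2$ for all $j\ge1$, then $\p^r\subseteq I(\nu)$ and $T=I^+(\nu)+V_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{index} applies in both cases, since $e_{0j}\ge1$. It says that $w_j(r\eta-\nu)\ge0$ for all $j$. Remark~\ref{basic}(3) and Lemma~\ref{compare} now give $\p^r\subseteq I(r\eta)\subseteq I(\nu)$.

Put $K=I(\nu)$ and $N=r-1$ in case 1. Put $K=I^+(\nu)$ and $N=r$ in case 2. We claim that for each $a$ with $0\le a\le N+1$ there is an admissible $\nu'$ such that $r(\nu')=N+1-a$ and, for all $j$,
$$
w_j(\nu'+a\eta-\nu)\ge0\ \text{ in case 1},\qquad w_j(\nu'+a\eta-\nu)\ge1\ \text{ in case 2}.
$$

In case 1, take $\nu'=\nu$ if $a=0$. For $a\ge1$, use Lemma~\ref{adjoint} with $b=r+1-a$. By Lemma~\ref{index},
$$
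w_j(\nu'+a\eta-\nu)\ge-(a-1)e_{0j}+e_{0j}-t_{0j}-1+ae_{0j}=2e_{0j}-t_{0j}-1\ge0 .
$$
In case 2, take $\nu'=\nu+\delta_1$ if $a=0$, and $\nu'=\nu$ if $a=1$. For $a\ge2$, use Lemma~\ref{adjoint} with $b=r+2-a$. The same computation gives the lower bound $3e_{0j}-t_{0j}-1\ge1$. This proves the claim.

By Lemma~\ref{compare}, $\p^aI(\nu')\subseteq I(\nu'+a\eta)\subseteq K$. Since the chain is factorial, $\nu'$ is idealistic. So $I(\nu')$ has order $r(\nu')$ in $T/\p$, and
\begin{equation}\label{colon}
y^{N+1-a}\in(K:\p^a)+\p\qquad(0\le a\le N+1).
\end{equation}

Let $a\le N$. Modulo $(y^{N+1-a})+\p$, each element of $T$ is a polynomial in $y$ over $\Lambda$ of degree at most $N-a$. Multiplying by the monomials of degree $a$ in the $z_i$ and using (\ref{colon}), we obtain $\p^a\subseteq K+V_N+\p^{a+1}$. For $a=N+1$, (\ref{colon}) says that $\p^{N+1}\subseteq K$. Hence $T=K+V_N$.
\end{proof}

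\section{Diagrams of factorial chains}

We first give the inductive step for sufficiency.

\begin{proposition}\label{step}
In Setting~\ref{chain}, let $0\le c<n$ and suppose that:
\begin{enumerate}
\item $\sigma(i)=i+1$ for all $i<c$;
\item $t_{cj}\le3e_{cj}-2$ for all $j>c$;
\item the chain $R_{c+1}\subset\cdots\subset R_n$ is factorial.
\end{enumerate}
Then $R_0\subset\cdots\subset R_n$ is factorial.
\end{proposition}

\begin{proof}
By item 1, $p_{i+2}\notin E_i$ for $i<c$. So a single $x\in\m$ generates $\m_iR_{i+1}$ for all $i\le c$. Subtracting suitable multiples of powers of $x$ from the other parameters, we obtain a regular system of parameters $x,y,z_1,\ldots,z_{d-2}$ of $R$ with
$$
\m_j=(x,\ y/x^j,\ z_1/x^j,\ldots,z_{d-2}/x^j)R_j\qquad(0\le j\le c+1);
$$
see \cite[Proposition~3.14]{HKT}. For $j\le c$, the vector $e_j$ is the point basis of $(x^{j+1},y,z_1,\ldots,z_{d-2})$. By Theorem~\ref{criterion}, it remains to show that $e_j$ is idealistic for $j>c$.

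Write $T=R_{c+1}$, $y'=y/x^{c+1}$ and $z_i'=z_i/x^{c+1}$. After a linear change of $y$ and the $z_i$ over $R$, the line $\ell_c$ is defined in $T$ by $\p=(x,z_1',\ldots,z_{d-2}')$. Fix $j>c$, and put
$$
r=e_{0j}=\cdots=e_{cj},\qquad\nu=(e_{c+1,j},\ldots,e_{nj}),\qquad K=I(\nu)\subseteq T.
$$
Let $\q=(x^{c+1},y,z_1,\ldots,z_{d-2})R$. The $R$-span of the monomials of degree at most $r$ in $x,y',z_i'$ is $V_r=x^{-(c+1)r}\q^r$. We apply Proposition~\ref{span}(2) to the diagram on $\{c,\ldots,n\}$, with $\Lambda=R$. It gives
\begin{equation}\label{plus}
\p^r\subseteq K,\qquad K=I^+(\nu)+(K\cap V_r).
\end{equation}
Let $J=x^{(c+1)r}(K\cap V_r)\subseteq\q^r$. We show that $J\OO_X=\OO_X(-D(e_j))$ at every closed point $q$ of $X$.

Suppose that $q$ lies over $p_{c+1}$. Then $K$ generates $\OO(-D(\nu))$ at $q$ by item 3, and the sections in $I^+(\nu)$ vanish at $q$. The assertion follows from (\ref{plus}).

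At any other closed point, $\OO_X(-D(e_j))$ equals $\q^r\OO_X$. By (\ref{plus}), $J$ contains each $z_i^r$. Moreover, $K$ has order $r$ on $\ell_c$, while $I^+(\nu)$ has larger order. So some element of $K\cap V_r$ has order $r$ on $\ell_c$. Its restriction to $\ell_c$ is a polynomial in $y'$ over $k$ of degree at most $r$, and hence a nonzero multiple of $(y')^r$. Thus $J$ contains an element of
$$
y^r+(z_1,\ldots,z_{d-2})\q^{r-1}+\m\q^r .
$$

Suppose that $J\OO_{X,q}\ne\q^r\OO_{X,q}$. Then none of the $z_i$ generates the principal ideal $\q\OO_{X,q}$, and so $y$ does not generate it either. It is therefore generated by $x^{c+1}$, and $y'$ and the $z_i'$ vanish at $q$. This means that $q$ lies over $p_{c+1}$, a contradiction.
\end{proof}

Necessity rests on the fact that a divisor of anticanonical degree one on an anticanonical rational surface cannot be free of base points. This is known from work of Harbourne \cite{H}; we include the short argument for our case.

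\begin{proposition}\label{necessary}
Suppose that a chain is factorial and that $p_{i+1},\ldots,p_j$ lie on a plane $\Pi\subseteq E_i$. Then $t_{ij}\le3e_{ij}-2$. For $d=3$, this applies whenever $p_j$ is proximate to $p_i$.
\end{proposition}

\begin{proof}
Passing to a subchain and using induction, we may assume that $i=0$, that $j=n$, and that the inequality holds for smaller $j$. With $\kappa$ as in the proof of Lemma~\ref{index}, we then have $\kappa(e_l)\ge2$ for $l<n$. By (\ref{recur}), $\kappa(e_n)\ge1$. Suppose that $\kappa(e_n)=1$. Since $\kappa(e_1)=2$, we have $n\ge2$, and so $\ell_0\subset\Pi$.

Let $Z\subset X$ be the strict transform of $\Pi$. By Remark~\ref{restrict}, we may take $\ell_1,\ldots,\ell_n$ to be the exceptional curves of $Z\to\Pi$. By Lemma~\ref{compare}, the total transform of $\ell_0$ is $\sum_{l\ge0}e_{0l}\ell_l$, and $K_{Z/\Pi}=\sum_{l\ge1}t_{0l}\ell_l$. Hence
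$$
G=\sum_{l=0}^n\kappa(e_l)\,\ell_l
$$
is an effective anticanonical divisor on $Z$. Its dualizing sheaf is $\OO_G$.

Extend scalars on $Z$ to the algebraic closure of $k$. The sheaf $\mathcal L=\OO_X(-D(e_n))|_Z$ is globally generated by Theorem~\ref{criterion}. It has degree $1$ on $\ell_n$ and degree $0$ on the other $\ell_l$. So a general section has a single simple zero $q$ on $\ell_n$, and no zero on the other components of $G$. As $\kappa(e_n)=1$, the point $q$ is a regular point of $G$, and $\mathcal L|_G\cong\OO_G(q)$.

Evaluation at $q$ is surjective on $H^0(\OO_G)$, so $h^1(\OO_G(-q))=h^1(\OO_G)$. By Serre duality, $h^0(\OO_G(q))=h^0(\OO_G)$. Thus every section of $\OO_G(q)$ vanishes at $q$. This contradicts the global generation of $\mathcal L$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a regular local ring of dimension at least three, and let $\sigma$ be a diagram. The following conditions are equivalent.
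\begin{enumerate}
\item For every chain over $R$ with diagram $\sigma$, every $*$-simple complete $\m$-primary ideal with base points in the chain is special.
\item For every chain over $R$ with diagram $\sigma$, every complete $\m$-primary ideal with base points in the chain is a $*$-product of special $*$-simple ideals.
\item $t_{ij}\le3e_{ij}-2$ whenever $\sigma(i)\ge i+2$ and $j>i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items 1 and 2 are equivalent by Remark~\ref{equiv}.

Assume item 3. We prove item 1 by induction on $n$, the case $n=0$ being trivial. Let $c$ be the least index with $\sigma(c)\ge c+2$. If there is none, let $c=n-1$, and note that $t_{n-1,n}=e_{n-1,n}=1$. The chain $R_{c+1}\subset\cdots\subset R_n$ is factorial by induction, so Proposition~\ref{step} applies.

Now suppose that item 3 fails for the pair $i<j$. By Remark~\ref{realize}, we can choose $p_0,\ldots,p_{i+1}$ to realize the truncation of $\sigma$ at $i+1$. Since $d\ge3$, there are a line and a plane with $p_{i+1}\in\ell_i\subset\Pi\subseteq E_i$. Apply Remark~\ref{realize} to this curve and this surface to choose $p_{i+2},\ldots,p_n$ on $\Pi$. By Remark~\ref{restrict}, the diagram of the resulting chain agrees with $\sigma$ at all indices $\ge i$.

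Both diagrams take a value $\ge i+2$ at $i$. By (\ref{axiom}), both take values $\le i+1$ at the indices below $i$, so they agree there as well. Thus the chain has diagram $\sigma$. By Proposition~\ref{necessary}, it is not factorial.
\end{proof}

Recall from \cite[Setting~5.1]{HKT} that a chain is {\bf monomial} if there is a regular system of parameters of $R$ with the following property. At each step, the new parameters arise by keeping one of the old ones, the {\bf direction} of the step, and dividing the others by it. If the base points of a finitely supported monomial ideal are linearly ordered, they form a monomial chain. So item 1 below contains \cite[Theorem~5.4 and Corollary~5.5]{HKT}.

\begin{corollary}\label{monomial}
A chain is factorial in each of the following cases.
\begin{enumerate}
\item It has the same diagram as some monomial chain.
\item It has at most five points.
\end{enumerate}
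\end{corollary}

\begin{proof}
We may assume that $d\ge3$, and we check item 3 of Theorem~\ref{main}. The inequality always holds for $j=i+1$. After truncating, we may assume that $j=n$ and $\sigma(i)\ge i+2$.

For item 1, consider a monomial chain. For $l<n$, let $\Gamma_l$ be the coordinate axis of $R_l$ in the direction of the step from $R_l$ to $R_{l+1}$. Let $s_l$ be the sum of the $e_{hn}$ over the $h\ge l$ with $p_h\in\Gamma_l$. Then $s_{n-1}=2$.

Let $l\le n-2$. If the steps from $R_l$ and from $R_{l+1}$ have the same direction, then $e_{ln}=e_{l+1,n}$ and $s_l=e_{ln}+s_{l+1}$. Otherwise $\ell_l=\Gamma_{l+1}$, so $e_{ln}=s_{l+1}$ and $s_l=e_{ln}+e_{l+1,n}$. In both cases $s_l=s_{l+1}+e_{l+1,n}$. (This is the recursion for index and order found in \cite[Section~5]{HKT}.) It follows that $s_l=1+t_{ln}$. Since the direction changes at $i$, we obtain
$$
t_{in}=e_{in}+e_{i+1,n}-1\le2e_{in}-1\le 3e_{in}-2 .
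$$

For item 2, the number $3e_{ij}-t_{ij}$ equals $2$ for $j=i+1$ and $4$ for $j=i+2$. By (\ref{recur}), it drops by at most $1$ in each of the next two steps.
\end{proof}

\section{A condition on proximate points}

Theorem~\ref{main} must allow for the case where all later points are proximate to $p_i$. We now show that the other points can be ignored if the proximate ones satisfy a stronger bound. The proof also extends the count of generators in \cite[Corollary~4.11]{HKT} to these chains.

\begin{theorem}\label{local}
In Setting~\ref{chain}, let $d\ge3$, and suppose that $t_{ij}\le2e_{ij}-1$ whenever $p_j$ is proximate to $p_i$. Let $\nu$ be admissible. Then:
\begin{enumerate}
\item The chain is factorial.
\item Let $\xi\in\m\setminus\m^2$, and let $p_0,\ldots,p_b$ be the points of the chain on $\Spec R/\xi R$. The image of $I(\nu)$ in $R/\xi R$ is the ideal $I(\nu_0,\ldots,\nu_b)$ of that ring.
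\item The ideal $I(\nu)$ is minimally generated by $\binom{\nu_0+d-1}{d-1}$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, for all $d\ge3$ at once. The case $n=0$ is clear. Let $n\ge1$, write $T=R_1$, and choose $x\in\m$ with $\m T=xT$. Put
$$
K=I(\nu_1,\ldots,\nu_n)\subseteq T,\qquad r=\nu_1+\cdots+\nu_{\sigma(0)}\le\nu_0,\qquad V_N=x^{-N}\m^N,
$$
with $V_{-1}=0$. The main point is the equality
\begin{equation}\label{onto}
T=K+V_{r-1}.
\end{equation}

Let $p_1,\ldots,p_c$ be the points proximate to $p_0$. They form a chain over $T/xT$, which satisfies the inequalities of the theorem by Remark~\ref{restrict}. This chain is factorial, by induction if $d\ge4$ and by Zariski's theorem if $d=3$. By item 2 for $T$, the image of $K$ in $T/xT$ is $I(\nu_1,\ldots,\nu_c)$.

Apply Proposition~\ref{span}(1) to $T/xT$, with $\Lambda=k$ and with affine coordinates on $E_0$ in which $\ell_0$ is an axis. We obtain $T=K+V_{r-1}+xT$. Since $xV_{r-1}\subseteq V_{r-1}$ and $K$ contains a power of $x$, iteration gives (\ref{onto}).

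For item 1, we argue as in the theory of Castelnuovo--Mumford regularity. We may assume that $r\ge1$. Let $J=x^r(K\cap V_r)$, and let $K'$ be the ideal of $A=R[\m/x]$ generated by $K\cap V_r$. By (\ref{onto}), $V_r=(K\cap V_r)+V_{r-1}$. Induction on the degree gives $A=K'+V_{r-1}$, and hence $K\cap A=K'$. So on $\Spec A$ the ideal $x^{-r}JA=K'$ vanishes only at $p_1$, where it generates $K$.

We also have $\m^r=J+x\m^{r-1}$. Hence $J$ generates $\m^r\OO_{X_1}$ at the points outside $\Spec A$. By induction, $K$ has point basis $(\nu_1,\ldots,\nu_n)$. Therefore $\m^{\nu_0-r}J$ has point basis $\nu$. So every admissible vector is idealistic, and Theorem~\ref{criterion} gives item 1.

For item 2, one inclusion follows by restricting sections. For the other, we may assume that $\nu_0\ge1$. Let $f\in\m^{\nu_0}$ have its image in $I(\nu_0,\ldots,\nu_b)$, and put $\xi_1=\xi/x$. Then $x^{-\nu_0}f\in K+\xi_1T$. This follows from item 2 for $T$ if $b\ge1$, and $\xi_1$ is a unit if $b=0$. By (\ref{onto}), $K+\xi_1T=K+\xi_1V_{\nu_0-1}$. So there is $g\in\m^{\nu_0-1}$ with
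$$
f-\xi g\in\m^{\nu_0}\cap x^{\nu_0}K=I(\nu).
$$

For item 3, put $N=\nu_0$ and $I=I(\nu)=x^N(K\cap V_N)$. By (\ref{onto}), $V_{N+1}=V_1(K\cap V_N)+V_N$, and so $K\cap V_{N+1}=V_1(K\cap V_N)$. That is, $\m I=x^{N+1}(K\cap V_{N+1})$. By (\ref{onto}) again, $\m^N/I$ and $\m^{N+1}/\m I$ are both isomorphic to $T/K$. Hence $I/\m I$ and $\m^N/\m^{N+1}$ have the same length.
\end{proof}

\begin{corollary}\label{three}
A chain is factorial in each of the following cases.
\begin{enumerate}
\item No point of the chain has more than three points of the chain proximate to it.
\item The chain lies on a regular two-dimensional closed subscheme of $\Spec R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p_j$ be proximate to $p_i$. If $j\le\sigma(i)$, then $t_{ij}=e_{ij}\le2e_{ij}-1$. In case 2 this always happens, by Remark~\ref{restrict}. In case 1 the only other possibility is $\sigma(i)=i+2$ and $j=i+3$. Then $e_{ij}\ge2$ and $t_{ij}=e_{ij}+1\le2e_{ij}-1$.
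\end{proof}

\begin{corollary}\label{plane}
Suppose that $p_1,\ldots,p_n$ lie on a plane in $E_0$, as they do if $d=3$ and $p_n$ is proximate to $p_0$. Then the chain is factorial if and only if $t_{0j}\le3e_{0j}-2$ for $1\le j\le n$.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition~\ref{necessary}. The chain $R_1\subset\cdots\subset R_n$ is factorial by Corollary~\ref{three}(2). So the condition is sufficient by Proposition~\ref{step} with $c=0$.
\end{proof}

\section{Examples in dimension three}

\begin{setting}\label{conic}
Let $k$ be any field and let $R=k[u,v,w]_{(u,v,w)}$. Put
$$
F=uw-v^2,\qquad x=v/u,\qquad y=F/u^2,\qquad R_1=k[u,x,y]_{(u,x,y)}.
$$
The conic $F=0$ in $E_0$ is defined in $R_1$ by $u=y=0$. It is parametrized by $(u:v:w)=(1:x:x^2)$.
\end{setting}

The first example shows that five is the best number in Corollary~\ref{monomial}(2). We claim no novelty for this configuration; compare \cite{CG}. The identity at the end answers the third part of \cite[Question~3.2]{HK}, which asks whether $\m$ can be a factor of a power of a special ideal other than $\m$.

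\begin{example}
In Setting~\ref{conic}, let $p_1,\ldots,p_5$ lie on the conic. Then $e_5=(2,1,1,1,1,1)$ and $t_{05}=5>3e_{05}-2$. By Corollary~\ref{plane}, the chain is not factorial.

Explicitly, $\B(P_5)=(r,1,1,1,1,1)$ for some $r$, and intersecting with the conic gives $2r\ge5$. The ideal
$$
I(3,1,1,1,1,1)=F\m+(vw^2,w^3)+\m^4
$$
has transform $(u,y,x^5)$ in $R_1$, and has no other base point in the first neighborhood. Since $P_5$ is $*$-simple, it equals this ideal. From $uw^5=(wF)w^3+(vw^2)^2$ we obtain
$$
P_5^2=\m\,\big((FR+\m^3)P_5+w^5R\big).
$$
\end{example}

\begin{example}\label{moduli}
In Setting~\ref{conic}, let $p_1,\ldots,p_4$ lie on the regular curve $y=u-x^3=0$. Put
$$
G=vw-u^3,\qquad a=G/u^3,\qquad b=F/u^3 .
$$
In $R_4$ the element $u/x^3$ is a unit. Since $b=y/u$ and $a=x^3/u-1+xb$, the elements $x,a,b$ form a regular system of parameters of $R_4$.

For $\lambda\in\{0,1\}$, let $\Gamma_\lambda\subset\Spec R_4$ be the regular curve
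$$
a=\tau,\qquad b=\tau^2+\lambda\tau^7,\qquad x=\tau^4 .
$$
Let $\mathcal C_\lambda$ be the chain $p_0,\ldots,p_{14}$ in which $p_4,\ldots,p_{14}$ lie on $\Gamma_\lambda$. Then:
\begin{enumerate}
\item The chains $\mathcal C_0$ and $\mathcal C_1$ have the same proximities and the same diagram.
\item The inequality of Theorem~\ref{local} fails only for $(i,j)=(3,7)$, where $t_{ij}=2e_{ij}=4$.
\item The chain $\mathcal C_1$ is not factorial.
\item The chain $\mathcal C_0$ is factorial.
\end{enumerate}
\end{example}

\begin{proof}
In both chains, the points proximate to $p_0$ are $p_1,p_2,p_3$. They lie on the conic, so $\sigma(0)=2$. In $R_4$ the divisor $E_3$ is $x=0$, and the line $\ell_3$ is $x=b=0$. So the points proximate to $p_3$ are $p_4,\ldots,p_7$, and $\sigma(3)=5$. For every other $i<14$, only $p_{i+1}$ is proximate to $p_i$. This gives items 1 and 2. It also shows that for $j\ge5$,
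$$
e_j=(4,2,2,2,1,\ldots,1,0,\ldots,0),\qquad\text{with $j-3$ entries equal to } 1 .
$$

Let $P=(F,vw,w^2)+\m^3$. Its only base point in the first neighborhood is $R_1$, where its transform is $(u,y,x^3)$. So $\B(P)=(2,1,1,1)$ and $PR_4=u^3R_4$.

We claim that $I(4,2,2,2)=P^2$. An element of $I(4,2,2,2)$ is congruent modulo $\m^6\subseteq P^2$ to a sum $f_4+f_5$ of forms of degrees $4$ and $5$. The ideal $(u,y,x^3)^2$ is complete, so
$$
f_4/u^4\in(y,x^3)^2,\qquad f_5/u^5\in(y,x^3).
$$
Modulo $F$, every form is a combination of monomials of degree at most one in $v$, and these restrict to distinct powers of $x$ on the conic. Hence the forms that vanish to order at least $3$ on the conic at $p_1$ lie in $(F,vw,w^2)$. This shows that $f_5\in P^2$.

Similarly, after subtracting a combination of $v^2w^2$, $vw^3$ and $w^4$, we may write $f_4=Ff_2$. Then $f_2/u^2\in(y,x^3)^2:y=(y,x^3)$, so $f_2\in P$. The claim follows.

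Next we restrict $u^{-6}P^2$ to $\Gamma_\lambda$ modulo $\tau^{12}$. The image is a $k$-vector space, since $\m R_4=x^3R_4$. Put $H=w^2-u^2v$ and $P'=(F,G)+\m^3$, so that $P=P'+HR$. We have $w/u\equiv x^2\pmod{x^3R_4}$. The identity $uH=vG+wF$ then gives $H/u^3\equiv xa+x^2b\pmod{x^3R_4}$. So the image of $u^{-3}P'$ is spanned by
$$
1,\quad\tau,\quad\tau^2+\lambda\tau^7,\quad\tau^4,\quad\tau^8,
$$
and the image of $H/u^3$ is $\tau^5+\tau^{10}$. Multiplying out, we find that $u^{-6}P^2$ and $u^{-6}P'P$ have the same image, spanned by
\begin{equation}\label{values}
\tau^i\quad(0\le i\le10,\ i\ne6),\qquad\tau^6+\tau^{11},\qquad\tau^6+\lambda\tau^{11}.
\end{equation}

Let $\lambda=1$. By (\ref{values}), no element of $u^{-6}P^2$ has order $11$ on $\Gamma_1$. If $e_{14}$ were idealistic, then by Remark~\ref{basic}(3) some element of $u^{-6}I(e_{14})\subseteq u^{-6}P^2$ would have order $11$. Theorem~\ref{criterion} now gives item 3.

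Let $\lambda=0$. Then (\ref{values}) spans $k[\tau]/(\tau^{12})$. The vectors $e_0,\ldots,e_4$ are idealistic by Corollary~\ref{monomial}(2). Fix $j$ with $5\le j\le14$, and put $h=j-3$. Let
$$
g_1=u^3F-G^2=u^6(b-a^2),\qquad g_2=F^2-u^5v=u^6(b^2-x).
$$
Choose $g_3\in P^2$ so that $g_3/u^6$ has order $h$ on $\Gamma_0$. Choose $g_4\in w^4+P'P$ so that $g_4/u^6$ has order at least $h$ on $\Gamma_0$. The ideal $J=(g_1,\ldots,g_4)\subseteq P^2$ satisfies
$$
u^{-6}JR_4=(b-a^2,\ x-a^4,\ a^h).
$$
The right side has base points $p_4,\ldots,p_j$, each with multiplicity one. To conclude that $\B(J)=e_j$, it remains to show that $J$ generates $P^2\OO_{X_4}$ at every closed point $q\ne p_4$ of $X_4$.

Regard elements of $P$ as sections of $P\OO_{X_4}$, and elements of $P^2$ as sections of its square. The section $u^2v$ vanishes at every closed point, because $u^2v\in\m^3$ and $u^2v/u^2=ux\in\m_1(u,y,x^3)$. So if $g_1$ and $g_2$ vanish at $q$, then $F$ and $G$ vanish at $q$.

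Since $(F,G)R_1=u^2(y,u-x^3)$, the only such point over $p_1$ is $p_4$, by Remark~\ref{basic}(3). Any other such point is a zero of $uw-v^2$ and $vw$ in $E_0\setminus\{p_1\}$, so it is $(0:0:1)$. There all of $P'$ vanishes and $w^4$ does not. Hence $g_4$ does not vanish there. This proves item 4.
\end{proof}

\begin{remark}
The chain $\mathcal C_1$ shows that the bound in Theorem~\ref{local} cannot be raised by one, and that three cannot be replaced by four in Corollary~\ref{three}(1). It also shows that the necessary condition of Proposition~\ref{necessary} is not sufficient for $d=3$. The pair $\mathcal C_0,\mathcal C_1$ shows that no condition on proximities and linear proximities alone can characterize the individual factorial chains.
\end{remark}

\end{document}
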